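# A short proof of the cancellation theorem for decorated square paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corteel, Lazar and Vanden Wyngaerd evaluated at $q=-1$ the enumerator of standardly labelled square paths of size $n$ with $k$ decorated valleys. It vanishes when $n-k$ is even, and it is a positive sum over certain decorated permutations when $n-k$ is odd. We give a short, self-contained proof. One induction shows that the paths with a given diagonal word are counted by $[n-k]_q$ times a product of $q$-integers. At $q=-1$ that product is $0$ or $1$.

## 1. The theorem, and what is new

### Definitions

We follow [CLV]. Throughout, $n\ge1$ and $0\le k\le n$. We write $[m]_q=1+q+\dots+q^{m-1}$, so that $[0]_q=0$.

**Paths.** A square path goes from $(0,0)$ to $(n,n)$ by unit north and east steps, and ends with an east step. Say its $i$th north step starts on the line $y=x+a_i$. The integers $a_i$ determine the path, and they are subject only to
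$$a_1\le 0,\qquad a_i\le a_{i-1}+1,\qquad a_n\ge0 .$$
Label the north steps by a permutation $w$ of $\{1,\dots,n\}$ such that $w_{i-1}<w_i$ whenever $a_i=a_{i-1}+1$.

Step $1$ is a *contractible valley* if $a_1<0$. Step $i>1$ is one if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $w_{i-1}<w_i$. Decorate $k$ of the contractible valleys. We call the resulting object a *path*.

An *attack* is a pair $i<j$, with step $i$ undecorated, such that either $a_i=a_j$ and $w_i<w_j$, or $a_i=a_j+1$ and $w_i>w_j$. The *shift* is $s=-\min_i a_i$. Put
$$\operatorname{area}=\sum_i(a_i+s),\qquad \operatorname{dinv}=\#\{\text{attacks}\}+\#\{i:a_i<0\}-k,$$
and let $S_{n,k}(q,t)$ be the sum of $q^{\operatorname{dinv}}t^{\operatorname{area}}$ over all paths of size $n$ with $k$ decorations.

**Words.** Let $\mathfrak S_n^{\bullet k}$ be the set of permutations of $\{1,\dots,n\}$ with $k$ decorated letters. The *diagonal word* $\operatorname{dw}(P)\in\mathfrak S_n^{\bullet k}$ lists the labels of a path $P$, with their decorations, by increasing $a_i$. Labels with equal $a_i$ are listed in decreasing order.

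Let $\sigma\in\mathfrak S_n^{\bullet k}$ have maximal decreasing runs $\rho_0,\dots,\rho_\ell$. Let $\tilde\rho_j$ be the set of undecorated letters of $\rho_j$, with $\tilde\rho_{\ell+1}=\varnothing$. Put $\operatorname{revmaj}(\sigma)=\sum_{\sigma_i<\sigma_{i+1}}(n-i)$. For $\sigma_i\in\rho_j$, put
$$r_i=\#\{d\in\tilde\rho_j:d<\sigma_i\}+\#\{d\in\tilde\rho_{j+1}:d>\sigma_i\}.$$
For $0\le s\le\ell$, the *schedule number* of $\sigma_i\in\rho_j$ at shift $s$ is
$$\begin{cases}
r_i&\text{if $\sigma_i$ is decorated or } j<s,\\
\#\{d\in\tilde\rho_j:d>\sigma_i\}+1&\text{if $\sigma_i$ is undecorated and } j=s,\\
\#\{d\in\tilde\rho_j:d>\sigma_i\}+\#\{d\in\tilde\rho_{j-1}:d<\sigma_i\}&\text{if $\sigma_i$ is undecorated and } j>s.
\end{cases}$$
(The range of $s$ is misprinted as $s<\ell$ in [CLV, Definition 3.6]; compare their Example 5.8.) The set $\mathrm{ADR}_{n,k}$ of *alternating dinv representatives* consists of those $\sigma$ whose schedule numbers at some shift all equal $1$.

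### The theorem

**Theorem A** (the Cancellation Theorem, [CLV, Theorem 4.5]).
$$S_{n,k}(-1,t)=\begin{cases}\displaystyle\sum_{\sigma\in\mathrm{ADR}_{n,k}}t^{\operatorname{revmaj}(\sigma)}&\text{if $n-k$ is odd},\\[2mm] 0&\text{if $n-k$ is even}.\end{cases}$$

The theorem has two other formulations in [CLV], one by cutting cycles and one by ordinary permutations. We state and prove both in Section 5.

### Previous work

The analogue of Theorem A for Dyck paths is due to Corteel, Josuat-Vergès and Vanden Wyngaerd [CJV]. To my knowledge, the only proof of Theorem A in the literature is that of [CLV]. It uses:

1. the schedule formula of Iraci and Vanden Wyngaerd [IV], which counts the paths with a given diagonal word and shift;
2. a lemma that the schedule numbers form an interval, which builds on [CJV] (Lemma 4.1);
3. a structure theorem for paths whose schedule numbers all equal $1$ (Lemma 5.11);
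4. a canonical representative of each cutting cycle, an order on the cycle, and a case analysis of dinv along that order (Lemmas 5.13 and 5.16);
5. an analysis of decorating algorithms, to decide which members of a cycle survive (Propositions 5.6 and 6.2).

### What is new

Our proof uses none of these five ingredients and quotes no other result. It rests on the following identity.

**Theorem B.** For every $\sigma\in\mathfrak S_n^{\bullet k}$,
$$\sum_{\operatorname{dw}(P)=\sigma}q^{\operatorname{dinv}(P)}t^{\operatorname{area}(P)}=t^{\operatorname{revmaj}(\sigma)}\,[n-k]_q\prod_{i=1}^{n-1}[r_i]_q .$$

Product formulas of this type, and their proof by insertion, go back to Haglund and Loehr [HL]. Haglund and Sergel [HS] treated decorated Dyck paths. For $k=0$, Theorem B is equivalent to a formula of Sergel [S, Section 3]. She first proves a schedule formula for each shift, and then compares consecutive shifts using a lemma on partitions. Her approach was extended to decorated paths in [IV]. Qiu and Zhang [QZ] prove an analogous comparison for rectangular paths using closed walks.

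The new step here is to treat the shift as a *real* parameter. Deleting the lowest label then gives a single recursion, equation (3) below. It replaces both the schedule formula and the comparison of shifts, and it handles decorated and undecorated labels together.

Sections 2–4 contain the whole proof of Theorem A. As a by-product, Section 6 shows that the recursion of [CLV] between square paths and Dyck paths extends from $q=-1$ to every $q$.

## 2. Paths as tours

Let $X$ be a set of $n$ real numbers and let $U\subseteq X$. The *window* of a real number $x$ is
$$W(x)=U\cap(x,x+1).$$
A move $x\to y$ is *legal* if $y<x$, or if $y\in U$ and $y<x+1$. So one may move down freely, but may move up only into the window. Clearly:

> **(M)** A legal move stays legal when its starting point is raised.

For a real number $h\notin X$, a *tour of $(X,U)$ from $h$* is a sequence of legal moves
$$h=x_0\to x_1\to\dots\to x_n\to x_{n+1}=h$$
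in which $x_1,\dots,x_n$ is an ordering of $X$. Its *attacks* are the pairs $1\le i<j\le n$ with $x_i\in W(x_j)$. We set
$$\operatorname{dinv}=\#\{\text{attacks}\}+\#\{x\in X:x<h\}-|X\setminus U|. \tag{1}$$

To turn paths into tours, we merge a diagonal and a label into one number. This is a familiar device for parking functions; see for example [GMV]. Fix any real numbers $1>\theta_1>\dots>\theta_n>0$. For integers $a,a'$ and labels $b,b'$, we have $a+\theta_b<a'+\theta_{b'}$ exactly when $a<a'$, or $a=a'$ and $b>b'$.

Given $\sigma\in\mathfrak S_n^{\bullet k}$, define the *height* of $\sigma_i\in\rho_j$ to be $y_i=j+\theta_{\sigma_i}$. Then
$$0<y_1<1,\qquad 0<y_{i+1}-y_i<1,\qquad y_i\equiv\theta_{\sigma_i}\pmod 1, \tag{2}$$
and these conditions determine $y_1,\dots,y_n$ in turn. Let $X_\sigma=\{y_1,\dots,y_n\}$, and let $U_\sigma$ be the set of heights of undecorated letters. For this pair, the definitions give
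$$r_i=|W(y_i)|,\qquad |\tilde\rho_s|=|W(s)|,\qquad \operatorname{revmaj}(\sigma)=\sum_i\lfloor y_i\rfloor .$$

**Lemma 1.** For every integer $s$, there is a dinv-preserving bijection between the paths with diagonal word $\sigma$ and shift $s$, and the tours of $(X_\sigma,U_\sigma)$ from $s$. All these paths have area $\operatorname{revmaj}(\sigma)$.

*Proof.* Put $x_i=a_i+s+\theta_{w_i}$ for $1\le i\le n$, and put $x_0=x_{n+1}=s$. The definitions translate as follows.

| Path | Sequence |
|---|---|
| $a_1\le0$ | $x_1<x_0+1$ |
| $a_i\le a_{i-1}+1$, with $w_{i-1}<w_i$ if equality holds | $x_i<x_{i-1}+1$ |
| $a_n\ge 0$ | $x_{n+1}<x_n$ |
| step $i$ is a contractible valley | $x_i<x_{i-1}$ |
| $i<j$ is an attack | step $i$ is undecorated and $x_j<x_i<x_j+1$ |
| $a_i<0$ | $x_i<s$ |

Take a path with diagonal word $\sigma$ and shift $s$. Sorting $x_1,\dots,x_n$ increasingly lists the labels in the order $\sigma$, and the least $x_i$ lies in $(0,1)$. Since $x_1<s+1<x_n+1$, the cyclic sequence $x_1,\dots,x_n,x_1$ never rises by $1$ or more. It passes from its minimum to its maximum, so consecutive sorted values differ by less than $1$.

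The sorted values therefore satisfy (2), and so they are $y_1,\dots,y_n$. By the table, we have obtained a tour with the same dinv. The area is $\sum_i\lfloor x_i\rfloor=\operatorname{revmaj}(\sigma)$.

Conversely, given a tour from $s$, define $a_i$ and $w_i$ by $x_i=a_i+s+\theta_{w_i}$, and decorate step $i$ when $x_i\notin U_\sigma$. By the table, this is a path. Its diagonal word is $\sigma$, and its shift is $s$ because $\lfloor y_1\rfloor=0$. ∎

**Example.** Take $\theta_b=1-b/10$. The path with $a=(-1,-1,0,0,1,0,0)$ and labels $\dot1\,4\,5\,6\,7\,\dot2\,\dot3$ becomes the tour
$$1\to0.9\to0.6\to1.5\to1.4\to2.3\to1.8\to1.7\to1,$$
with $U=\{0.6,\,1.4,\,1.5,\,2.3\}$.

## 3. Counting tours

For any pair $(X,U)$ and any real $h\notin X$, let $F_h$ be the sum of $q^{\operatorname{dinv}}$ over the tours from $h$.

**Lemma 2.** We have $F_h=G_h\,\Pi$, where
$$G_h=\sum_{u\in W(h)}q^{\#\{v\in U\,:\,v<u\}},\qquad \Pi=\prod_{x\in X,\ x\ne\max X}\big[\,|W(x)|\,\big]_q .$$

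*Proof.* We use induction on $n$, for all $h$ at once. Let $c=\min X$. Let $\chi=1$ if $c\in W(h)$, and $\chi=0$ otherwise.

If $n=1$, then $h\to c\to h$ is a tour exactly when $c\in W(h)$, and its dinv is then $0$. So both sides equal $\chi$.

Let $n>1$. Primes refer to the pair $(X',U')$ obtained by removing $c$. Put $r=|W(c)|$. Let $\varepsilon=1$ if $c\in U$, and $\varepsilon=0$ otherwise. We claim that
$$F_h=\chi\,F'_c+q^{\varepsilon}[r]_q\,F'_h . \tag{3}$$

*Tours that move up to $c$.* Such a move must start at $h$, so $x_1=c$ and $c\in W(h)$. Suppose that $c\in W(h)$. Then $h,c,x_2,\dots,x_n,h$ is a tour exactly when $c,x_2,\dots,x_n,c$ is a tour of $(X',U')$ from $c$. The two tours have the same dinv: $c$ lies in $U$ and is in no attack, and neither tour has a point below its start. This gives the first term of (3).

*Tours that move down to $c$.* By (M), deleting $c$ leaves a tour of $(X',U')$ from $h$. Conversely, fix such a tour, and let $z_1,\dots,z_r$ be the points of $W(c)$ in the order visited. We may insert $c$ into a move $x\to y$ exactly when $x>c$ and $c\to y$ is legal. The insertion creates one attack for each $z_i$ that precedes $c$, and no others.

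- Suppose $c<h$. The allowed places are just before $z_1,\dots,z_r$. They create $0,\dots,r-1$ attacks respectively, and each adds one point below $h$.
- Suppose $c>h$. Now the first move is forbidden and the last move is allowed. The first move ends in $W(c)$ by (M), so it ends at $z_1$. The allowed places are thus just before $z_2,\dots,z_r$ and just before the final $h$. They create $1,\dots,r$ attacks respectively, and add no point below $h$.

In both cases the sum of the first two terms of (1) increases by $1,\dots,r$ respectively, and the last term changes by $\varepsilon-1$. This gives the factor $q^\varepsilon[r]_q$ and proves (3).

Since $c$ is the least point of $X$, we have
$$\Pi=[r]_q\,\Pi',\qquad G'_c=[r]_q,\qquad G_h=\chi+q^\varepsilon G'_h .$$
By (3) and the induction hypothesis, $F_h=(\chi+q^\varepsilon G'_h)\,[r]_q\,\Pi'=G_h\,\Pi$. ∎

*Proof of Theorem B.* Apply Lemmas 1 and 2 to $(X_\sigma,U_\sigma)$, and sum over all integers $s$. The factor $\Pi=\prod_{i<n}[r_i]_q$ does not depend on $s$. Each of the $n-k$ points of $U_\sigma$ lies in $W(s)$ for exactly one integer $s$, so $\sum_sG_s=[n-k]_q$. ∎

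## 4. Setting $q=-1$

Call $\sigma$ *tight* if $r_1=\dots=r_{n-1}=1$.

We have $r_n=0$. We also have $r_i\le r_{i+1}+1$, because $W(y_i)\subseteq\{y_{i+1}\}\cup W(y_{i+1})$. So if $\sigma$ is not tight, the largest $i<n$ with $r_i\neq1$ has $r_i\in\{0,2\}$, and then $[r_i]_{-1}=0$. (The idea of finding a factor $[2]_q$ comes from [CJV].) Theorem B now gives
$$S_{n,k}(-1,t)=[n-k]_{-1}\sum_{\sigma\in\mathfrak S_n^{\bullet k}\ \text{tight}}t^{\operatorname{revmaj}(\sigma)}, \tag{4}$$
where $[n-k]_{-1}$ is $1$ if $n-k$ is odd and $0$ if it is even.

This accounts for all the cancellation. It remains to match tightness with the definition of $\mathrm{ADR}_{n,k}$.

**Lemma 3.** Let $0\le s\le \ell$. The schedule numbers of $\sigma$ at shift $s$ all equal $1$ if and only if $\sigma$ is tight and $|\tilde\rho_s|=1$.

*Proof.* If $\sigma_n$ is decorated, both conditions fail. Indeed, its schedule number is $r_n=0$, and $r_{n-1}=0$ (or $\tilde\rho_s=\varnothing$ when $n=1$).

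Otherwise, let $s=v_0<v_1<\dots<v_p=y_n$ list $s$ and the points of $U_\sigma$ above $s$. Call a pair $0\le i<j\le p$ *close* if $v_j-v_i<1$. For $j\ge1$, the schedule number of the letter at height $v_j$ is, by definition, the number of close pairs with second entry $j$. The number of close pairs with first entry $i$ is $|W(v_i)|$. Hence the following are equivalent:

- the letters at heights $v_1,\dots,v_p$ all have schedule number $1$;
- the close pairs are exactly the pairs $(i,i+1)$;
- $|W(v_i)|=1$ for $0\le i<p$.

Every other letter $\sigma_i$ has schedule number $|W(y_i)|$. So all schedule numbers equal $1$ exactly when $W(s),W(y_1),\dots,W(y_{n-1})$ all have size $1$. ∎

*Proof of Theorem A.* By (4), it suffices to show that for odd $n-k$ the tight words are exactly the elements of $\mathrm{ADR}_{n,k}$. Every element of $\mathrm{ADR}_{n,k}$ is tight by Lemma 3.

Conversely, a run of a tight word has at most two undecorated letters, since the first of three would have $r_i\ge2$. As $n-k$ is odd, some run has exactly one. So $\sigma\in\mathrm{ADR}_{n,k}$ by Lemma 3. ∎

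## 5. The other two formulations

### Cutting cycles

Cut a path just after an east step, as $P=P_1P_2$, and form $P_2P_1$. Labels and decorations travel with their steps. The *cutting cycle* of $P$ is the set of valid paths obtained in this way.

Consider the paths $P$ for which all schedule numbers of $\operatorname{dw}(P)$, at the shift of $P$, equal $1$. Let $\mathcal S_{n,k}$ be the set of these paths modulo lying in the same cutting cycle.

**Corollary 4** ([CLV, Theorem 5.7]). $S_{n,k}(-1,t)$ equals $\sum_{C\in\mathcal S_{n,k}}t^{\operatorname{area}(C)}$ if $n-k$ is odd, and $0$ if $n-k$ is even.

*Proof.* By Theorem A and Lemma 1, it suffices to show that $\operatorname{dw}$ induces a bijection $\mathcal S_{n,k}\to\mathrm{ADR}_{n,k}$. Cutting and pasting adds the same integer to the $a$-value of every north step. So it preserves the diagonal word, and the map is well defined.

Let $\sigma\in\mathrm{ADR}_{n,k}$ have all schedule numbers $1$ at shift $s$. By Lemmas 2 and 3, $F_s=1$ at $q=1$, so the map is onto.

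By Theorem B at $q=1$, exactly $n-k$ paths have diagonal word $\sigma$. For injectivity, it is therefore enough to find $n-k$ paths in the cutting cycle of any one of them, say $P$.

Every decorated step of $P$ is immediately preceded by an east step. Cut after any of the other $n-k$ east steps. The columns stay intact, so the labelling stays valid. Each decorated step stays contractible, because in $P_2P_1$ one of the following holds:

- it is the first north step, and it follows an east step;
- the preceding north step lies in the same piece, so nothing between the two has changed;
- it is the first north step of $P_1$, and it follows at least two east steps, namely its own and the last step of $P_2$.

These $n-k$ rotations of $P$ are distinct, because the step labelled $1$ occupies a different position in each. ∎

### Permutations

A factor $\sigma_i\cdots\sigma_j$ of a permutation is a *cyclic run* if adding some constant to its letters modulo $n$, with values in $\{1,\dots,n\}$, makes it decreasing. This happens when it is decreasing, or has exactly one ascent and $\sigma_i<\sigma_j$, and in no other case. In terms of heights, the condition is $y_j-y_i<1$.

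The *parity decorating algorithm* of [CLV] starts with $j_0=n$. While $j_b>1$, it takes $j_{b+1}$ to be the least $i$ such that $\sigma_i\cdots\sigma_{j_b}$ is a cyclic run. It decorates every letter whose position is not among $j_0,j_1,\dots$. Finally, it decorates $\sigma_1$ if the number of undecorated letters is even. Let $\operatorname{pdec}(\sigma)$ be the resulting number of decorations.

**Corollary 5** ([CLV, equation (2)]).
$$\sum_{k=0}^{n-1}S_{n,k}(-1,t)\,z^k=\sum_{\sigma\in\mathfrak S_n}t^{\operatorname{revmaj}(\sigma)}z^{\operatorname{pdec}(\sigma)}.$$

*Proof.* By (4), it suffices to show that the algorithm produces the unique tight decoration of $\sigma$ with an odd number of undecorated letters.

The output has the right parity by construction. Let $j_{b+1}\le i<j_b$. Then $y_{j_b}<y_i+1$. If $b\ge1$, the minimality of $j_b$ gives $y_{j_{b-1}}\ge y_i+1$. So $W(y_i)=\{y_{j_b}\}$, and the output is tight.

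For uniqueness, recall that $y_i<y_{i+1}<y_i+1$. So the equation $r_i=1$ determines whether $\sigma_{i+1}$ is decorated, once this is known for all later letters. Tightness thus determines the decorations of $\sigma_n,\dots,\sigma_2$ in turn, and parity determines that of $\sigma_1$. ∎

## 6. The recursion, for every $q$

Let $D_{n,k}(q,t)$ be the part of $S_{n,k}(q,t)$ that comes from Dyck paths, that is, from paths of shift $0$. Put $D_{n,k}=0$ for $k<0$ or $k>n$.

**Theorem C.** For $n\ge2$,
$$S_{n,k}(q,t)=[n-k]_q\,[n]_t\,\big(D_{n-1,k}(q,t)+D_{n-1,k-1}(q,t)\big).$$

The case $q=-1$ is [CLV, Theorem 6.7], and the relabelling below is the one used there.

*Proof.* Given $\sigma\in\mathfrak S_n^{\bullet k}$, define a permutation $\tau$ of $\{1,\dots,n-1\}$ by $\tau_i\equiv\sigma_{i+1}-\sigma_1\pmod n$. Decorate $\tau_i$ when $\sigma_{i+1}$ is decorated. Then $\sigma\mapsto(\sigma_1,\tau)$ is a bijection
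$$\mathfrak S_n^{\bullet k}\longrightarrow\{1,\dots,n\}\times\big(\mathfrak S_{n-1}^{\bullet k}\sqcup\mathfrak S_{n-1}^{\bullet (k-1)}\big).$$

Use $\theta_b=1-(b-\tfrac12)/n$ for $\sigma$, and $\theta_b=1-b/n$ for $\tau$. The numbers $y'_i=y_{i+1}-y_1$ satisfy (2) for $\tau$, so they are its heights. Apply Lemmas 1 and 2 to $\tau$ with $h=0$. In terms of the numbers $r_i$ of $\sigma$, we have $G_0=[r_1]_q$ and $\Pi=[r_2]_q\cdots[r_{n-1}]_q$. So the Dyck paths with diagonal word $\tau$ have total weight
$$t^{\operatorname{revmaj}(\tau)}\prod_{i=1}^{n-1}[r_i]_q .$$

Finally, $\lfloor y'_i+y_1\rfloor-\lfloor y'_i\rfloor$ is $1$ if $\tau_i\le n-\sigma_1$, and $0$ otherwise. Hence $\operatorname{revmaj}(\sigma)=\operatorname{revmaj}(\tau)+n-\sigma_1$. Summing Theorem B over $\sigma_1$ and $\tau$ gives the result. ∎
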